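\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Accuracy of Perception from Two Incentive Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balzer and Young (2024) rank processes for perceiving private information by the welfare they give an agent in all screening mechanisms and at all costs of attention. They characterize this ranking by a pointwise comparison of one statistic. We prove the characterization by adding up pairs of incentive constraints along a finite grid. The argument uses no envelope formula, no extreme points and no mixture representation, and it needs no separate step for ties. In applications we recover their other two general results on the value of attention.
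\end{abstract}

\section{Introduction}

Since \citet{blackwell}, economists have sought statistical criteria that rank sources of information in all decision problems at once. This program presumes that people interpret what they observe correctly. \citet{by} drop the presumption. Their agent may misperceive their own type and act on the misperception, unless they pay a cost to be attentive. The central result, their Proposition~3, says that one perception process is better than another in every mechanism, at every cost, exactly when a certain statistic is everywhere lower. In this paper, we give a short and elementary proof of that result in its full generality.

Consider a household choosing a broadband plan. Each step up the provider's menu is an upgrade, which the household takes if it perceives the extra speed to be worth the extra charge. Each step is therefore a small posted-price decision. If one way of forming perceptions does better at every posted price, it does better on every step, and hence on the whole menu. The difficulty lies in passing to arbitrary mechanisms, whose allocation rules may rise continuously, jump infinitely often, and treat indifferent agents in any way. Existing proofs meet this difficulty with a structure theorem for mechanisms. We show that it is enough to round the agent's perception.

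In Section~\ref{sec:model} we recall the model, and in Section~\ref{sec:accuracy} we state the characterization and explain the proof. The proof rounds perceptions up to a finite grid whose open cells are both short and unlikely. The agent's payoff then telescopes into a finite sum of upgrades, and two incentive constraints locate the price of each. Nothing else about the mechanism is used.

In Section~\ref{sec:applications} we turn to the two remaining general results of Balzer and Young. First, we record their representation of the value of attention, adding a hypothesis that one of its clauses requires. Second, we deduce their coarse-screening result from the inequality behind our main proof. All proofs are in the appendix.

\section{Literature Review}

A large literature reduces one-dimensional screening to posted prices \citep{myerson,rz}. \citet{kms} develop this reduction through the extreme points of sets of monotone functions, and \citet{by} follow that route. They use the envelope formula to express payoffs as a linear functional of the allocation rule. They then evaluate the functional at threshold rules, take a limit to cover the other way of breaking ties, and reach general rules through compactness, Bauer's maximum principle and the description of extreme points. In contrast, we work with one mechanism at a time and with finitely many of its outcomes.

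A second literature compares forecasts by scoring rules \citep{savage,schervish}. The connection is that an agent's loss from misperception is a Bregman score, with the allocation rule as subgradient. Under this translation, the accuracy criterion is Theorem~2.1 of \citet{kz}, which predates Balzer and Young. For binary outcomes, \citet{klst} control regret through threshold scores, and \citet{fqt} compute the largest payoff gap between two miscalibrated predictors. Our inequality~\eqref{eq:bound} is an analogue of their formula. Thus, we claim novelty for the proof only.

The closest argument to ours, and the shortest earlier one we know, is that of \citet[Theorem~1b and Corollary~1b]{egjk}, on which Kr\"uger and Ziegel build. Applied to mechanisms, it has four steps. One puts payoffs in Bregman form by the envelope formula, represents that form as a Lebesgue--Stieltjes mixture of threshold scores, and exchanges the mixture with the expectation. Since the representation is formulated for left-continuous subgradients, one then needs a further limit to cover other allocation rules when perceptions have atoms. Our finite sum is a discrete counterpart of their mixture, and the idea of comparing thresholds belongs to this earlier work. The simplification is that the mixture never has to be constructed: a single rounding estimate replaces all four steps.

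Our two tools are themselves familiar. Upgrade pricing and the summing of incentive constraints along a chain appear in \citet{wilson} and \citet{rochet}. The grid is the one used to prove the Glivenko--Cantelli theorem \citep[Theorem~19.1]{vdv}.

\section{The Model}\label{sec:model}

\subsection{Formal Framework}

\textbf{Types and Perceptions:} The model is that of \citet{by}. An agent has type $\theta\in[0,1]$ with distribution $F$, and values allocation $q\in[0,1]$ and payment $t\in\mathbb{R}$ at $\theta q-t$. An attentive agent knows $\theta$. An inattentive agent acts on a perception $\pi\in[0,1]$ drawn from a kernel $\rho(\cdot|\theta)$, called the \emph{perception-generating process} (PGP). Both $F$ and $\rho$ are arbitrary. We write $\E_\rho$ for expectation over $(\theta,\pi)$, $F_I$ for the distribution function of $\pi$, and $e_I(\pi)\equiv\E_\rho[\theta\,|\,\pi]$. The PGP is \emph{unbiased} if $e_I(\pi)=\pi$ almost surely, and \emph{biased} otherwise.

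\medskip\noindent\textbf{Mechanisms:} A mechanism $\M=(q,t)$ assigns an allocation $q(\pi)$ and a payment $t(\pi)$ to each report $\pi\in[0,1]$. Type $\theta$ obtains $U(\pi|\theta)\equiv\theta q(\pi)-t(\pi)$ from that report. Throughout, mechanisms are incentive compatible: $U(a|a)\ge U(b|a)$ for all $a,b\in[0,1]$. The agent reports their perception.

\medskip\noindent\textbf{Welfare:} Attentive and inattentive utility are
$$
V_A(\M)\equiv\int_0^1U(\theta|\theta)\,dF(\theta)
\qquad\text{and}\qquad
V_I(\M;\rho)\equiv\E_\rho[U(\pi|\theta)].
$$
Their difference, $\nu(\M)\equiv V_A(\M)-V_I(\M;\rho)$, is the \emph{value of attention}. Attention costs $\kappa\ge0$, so the agent's welfare is
$$
V(\M,\kappa;\rho)\equiv\max\{V_A(\M)-\kappa,\;V_I(\M;\rho)\}.
$$

\subsection{Comparing Perceptions}

\begin{definition}
Given $F$, we call $\rho$ \textbf{more accurate} than $\rho'$ when $V(\M,\kappa;\rho)\ge V(\M,\kappa;\rho')$ holds in every mechanism $\M$ and at every cost $\kappa\ge0$.
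\end{definition}

The statistic of Balzer and Young is
\begin{equation}\label{eq:S}
S(x;\rho)\equiv\int_x^1F_I(\pi)\,d\pi+\int_{(x,1]}[\pi-e_I(\pi)]\,dF_I(\pi),\qquad x\in[0,1].
\end{equation}
We exclude an atom at $x$ from the second integral, as their proof does. The appendix shows that including it makes no difference to the characterization.

\section{The Accuracy Criterion}\label{sec:accuracy}

In this section, we state the main result and describe why it holds. The equivalence below is Proposition~3 of \citet{by}. The final inequality is what the proof delivers.

\begin{prop}\label{prop:main}
For any $F$ and any PGPs $\rho$ and $\rho'$, these two conditions are equivalent:
\begin{enumerate}[1.]
\item $\rho$ is more accurate than $\rho'$;
\item $S(x;\rho)\le S(x;\rho')$ for every $x\in[0,1]$.
\end{enumerate}
Moreover, whether or not they hold, every mechanism $\M=(q,t)$ satisfies
\begin{equation}\label{eq:bound}
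V_I(\M;\rho')-V_I(\M;\rho)\le[q(1)-q(0)]\sup_{x\in[0,1]}\,[S(x;\rho)-S(x;\rho')].
\end{equation}
\end{prop}

The intuition has two parts. First, $S$ measures performance at a posted price. Let $\mathcal{P}_x$ be the mechanism that sells one unit at price $x$ if $\pi>x$ and otherwise does nothing. An inattentive buyer obtains
\begin{equation}\label{eq:B}
B(x;\rho)\equiv\E_\rho[(\theta-x)\one\{\pi>x\}]=1-x-S(x;\rho).
\end{equation}
Hence, condition 2 says that $\rho$ does at least as well as $\rho'$ at each posted price, which is clearly necessary for accuracy.

Second, in any mechanism, raising the report from $a$ to $b$ buys $q(b)-q(a)$ extra units at a unit price between $a$ and $b$. Once perceptions are rounded up to a grid, the agent takes this upgrade between neighboring grid points exactly when $\pi>a$. That is the purchase rule of $\mathcal{P}_a$. Short cells ensure that the price is close to $a$. Unlikely cells ensure that rounding hardly changes expected utility, however $q$ behaves inside them. Large atoms of the perception sit on the grid and are not moved, which is why ties need no attention. The following example shows that such ties arise in the model's own applications.

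\begin{example}[Hype]
Let $\theta$ be uniform. With probability $h>0$ the agent perceives $\pi=1$, and otherwise $\pi=\theta$. Suppose the seller charges $1$ and sells exactly when $\pi=1$, as is optimal against an inattentive buyer when $h\ge1/2$ \citep[Section~5.3]{by}. Then $V_I=-h/2$. Yet the allocation rule vanishes Lebesgue-almost everywhere, and its left-continuous version never trades. On our grid, the whole allocation is in the last upgrade, from some $x$ close to $1$ up to $1$. The proof approximates $V_I$ by
$$
B(x;\rho)=h\left(\tfrac12-x\right)+\tfrac12(1-h)(1-x)^2,
$$
which is indeed close to $-h/2$.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{The Value of Attention}

We first record Proposition~1 of \citet{by}. It plays no role in the proof of Proposition~\ref{prop:main}, and our derivation of the formula and of part (a) follows theirs.

\begin{prop}\label{prop:value}
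Every mechanism $\M=(q,t)$ satisfies
\begin{equation}\label{eq:nu}
\nu(\M)=\int_0^1q(s)[F_I(s)-F(s)]\,ds+\int_{[0,1]}q(\pi)[\pi-e_I(\pi)]\,dF_I(\pi).
\end{equation}
In addition:
\begin{enumerate}[(a)]
\item $\nu$ vanishes on all mechanisms exactly when $\rho$ is unbiased and $F_I=F$; and
\item provided $F$ is not a point mass, $\nu(\M)$ vanishes under all PGPs exactly when $q$ is constant.
\end{enumerate}
\end{prop}

The proviso in part (b) is absent from the original statement but cannot be dropped. If $\theta=1/2$ for sure, every report earns zero in $\mathcal{P}_{1/2}$. Attention is then worthless under every PGP, although the allocation rule is not constant.

\subsection{Coarse Screening}

Let $Q$ be the set of non-decreasing $q:[0,1]\to[0,1]$. These are the allocation rules of incentive-compatible mechanisms, with $t(\pi)=\pi q(\pi)-\int_0^\pi q(s)\,ds$ as one supporting payment rule \citep{myerson}. By \eqref{eq:nu} we may write $\nu(q)$ for the value of attention. Let $Q^*$ be its set of maximizers on $Q$. The next result is Proposition~2 of \citet{by}.

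\begin{prop}\label{prop:coarse}
If $\rho$ is biased or $F_I\ne F$, then $Q^*$ is non-empty, and
$$
\underline\Pi\equiv\{\pi:q(\pi)=0\text{ for all }q\in Q^*\}
\quad\text{and}\quad
\overline\Pi\equiv\{\pi:q(\pi)=1\text{ for all }q\in Q^*\}
$$
are disjoint intervals containing $0$ and $1$, respectively.
\end{prop}

The reason is that attention is itself a PGP, namely $\pi=\theta$. Inequality~\eqref{eq:bound} therefore caps $\nu(q)$ at $q(1)-q(0)$ times the supremum over posted prices. A maximizer must use the whole range of allocations.

\section{Conclusion}

We have derived the accuracy criterion from pairs of incentive constraints and a finite telescoping sum. The same estimate bounds the loss from switching between any two PGPs, and it explains why mechanisms that maximize attention screen coarsely.

Balzer and Young ask how their results fare when utility is not bilinear in type and allocation. Telescoping and rounding remain available in that setting, but the value of an upgrade then depends on where in the menu it occurs. We leave the corresponding criterion for future research.

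\appendix
\section{Appendix}

\textbf{Proof of Proposition~\ref{prop:main}}

\begin{proof}
The tail formula for expectations and the definition of $e_I$ turn \eqref{eq:S} into
$$
S(x;\rho)=1-x-\E_\rho[(\pi-x)\one\{\pi>x\}]+\E_\rho[(\pi-\theta)\one\{\pi>x\}],
$$
which is \eqref{eq:B}.

\medskip
$1.\Rightarrow2.$: Payoffs in $\mathcal{P}_x$ lie in $[-1,1]$, so $V(\mathcal{P}_x,2;\rho)=B(x;\rho)$, and likewise for $\rho'$. Now apply \eqref{eq:B}.

\medskip
$2.\Rightarrow1.$: Since $V_A$ does not depend on the PGP, it suffices to prove \eqref{eq:bound}, which we do for arbitrary $\rho$ and $\rho'$. For $a<b$, the incentive constraints of $a$ and $b$ read
$$
a[q(b)-q(a)]\le t(b)-t(a)\le b[q(b)-q(a)].
$$
Thus, $q$ and $t$ are non-decreasing, and there is $p\in[a,b]$ with
\begin{equation}\label{eq:upgrade}
U(b|\theta)-U(a|\theta)=(\theta-p)[q(b)-q(a)]\qquad\text{for all }\theta.
\end{equation}

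Fix $\epsilon>0$. Choose $0=x_0<\dots<x_n=1$ so that each open cell $(x_{k-1},x_k)$ has length at most $\epsilon$ and contains the perception with probability at most $\epsilon$ under both PGPs.\footnote{Take an integer $m\ge1/\epsilon$. Use the points $j/m$ for $0\le j\le m$, together with $\min\{x\in[0,1]:G(x)\ge j/m\}$ for each of the two distribution functions $G$ of the perception. If $G(b-)-G(a)>1/m$, some $j/m$ lies strictly between $G(a)$ and $G(b-)$, and the corresponding quantile lies in $(a,b)$. So $(a,b)$ is not a cell.} Put $\Delta_k\equiv q(x_k)-q(x_{k-1})\ge0$, so that $\sum_k\Delta_k=q(1)-q(0)\le1$. Let $\pi^+$ be the least grid point weakly above $\pi$. Since $\pi^+\ge x_k$ exactly when $\pi>x_{k-1}$, summing \eqref{eq:upgrade} along the grid gives
\begin{equation}\label{eq:telescope}
U(\pi^+|\theta)=U(0|\theta)+\sum_{k=1}^n\Delta_k(\theta-p_k)\one\{\pi>x_{k-1}\},
\qquad p_k\in[x_{k-1},x_k].
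\end{equation}

Replacing each $p_k$ by $x_{k-1}$ changes the right side by at most $\epsilon$. Replacing $\pi^+$ by $\pi$ changes the left side only if $\pi$ is in an open cell, and by \eqref{eq:upgrade} the change on cell $k$ is at most $\Delta_k$. Its expected size is therefore at most $\sum_k\epsilon\Delta_k\le\epsilon$. Taking expectations,
$$
\Big|\,V_I(\M;\rho)-\int_0^1U(0|\theta)\,dF(\theta)-\sum_{k=1}^n\Delta_kB(x_{k-1};\rho)\Big|\le2\epsilon.
$$
The same holds for $\rho'$, with the same weights $\Delta_k$. Subtracting and using \eqref{eq:B},
$$
V_I(\M;\rho')-V_I(\M;\rho)\le\sum_{k=1}^n\Delta_k[S(x_{k-1};\rho)-S(x_{k-1};\rho')]+4\epsilon.
$$
The sum is at most the right side of \eqref{eq:bound}, and $\epsilon$ is arbitrary.
\end{proof}

If the second integral in \eqref{eq:S} is taken over $[x,1]$, let $\mathcal{P}_x$ sell when $\pi\ge x$ and round down instead of up. The indicators in \eqref{eq:telescope} become $\one\{\pi\ge x_k\}$, each $p_k$ is replaced by $x_k$, and the proof is otherwise unchanged.

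\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:value}}

\begin{proof}
For $a<b$, incentive compatibility gives $(b-a)q(a)\le U(b|b)-U(a|a)\le(b-a)q(b)$. Passing to Riemann sums, $U(b|b)-U(a|a)=\int_a^bq(s)\,ds$. As $U(\pi|\theta)=U(\pi|\pi)+(\theta-\pi)q(\pi)$, it follows that
$$
U(\theta|\theta)-U(\pi|\theta)=\int_0^1q(s)\big[\one\{\theta>s\}-\one\{\pi>s\}\big]\,ds+(\pi-\theta)q(\pi).
$$
Taking expectations yields \eqref{eq:nu}.

For (a), sufficiency is immediate from \eqref{eq:nu}. For necessity, the mechanism $q(\pi)=\pi$, $t(\pi)=\pi^2/2$ has $\nu=\E_\rho[(\theta-\pi)^2]/2$. If this is zero, then $\pi=\theta$ almost surely, so $\rho$ is unbiased and $F_I=F$.

For (b), if $q$ is constant, then \eqref{eq:upgrade} shows that all reports give the same payoff. Conversely, suppose $\nu(\M)=0$ under the two PGPs $\pi\equiv0$ and $\pi\equiv1$. Losses from misreporting are non-negative, so $U(0|\theta)=U(\theta|\theta)=U(1|\theta)$ almost surely. By \eqref{eq:upgrade}, $(\theta-p)[q(1)-q(0)]=0$ almost surely for some fixed $p$. Since $F$ is not a point mass, $q(1)=q(0)$, and the monotone rule $q$ is constant.
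\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:coarse}}

\begin{proof}
Let $\rho'$ be the PGP with $\pi=\theta$, so that $V_I(\cdot\,;\rho')=V_A$. By \eqref{eq:B}, $S(x;\rho)-S(x;\rho')=\nu(\mathcal{P}_x)$. Hence, \eqref{eq:bound} becomes
\begin{equation}\label{eq:cap}
\nu(q)\le[q(1)-q(0)]\,\nu^*,\qquad\text{where }\nu^*\equiv\sup_{x\in[0,1]}\nu(\mathcal{P}_x).
\end{equation}
By Proposition~\ref{prop:value}(a) some rule has positive value, so $\nu^*>0$.

Choose a monotone sequence $x_j\to x$ with $\nu(\mathcal{P}_{x_j})\to\nu^*$. The rules $\one\{\pi>x_j\}$ converge pointwise to $\one\{\pi>x\}$ or to $\one\{\pi\ge x\}$. By bounded convergence in \eqref{eq:nu}, the limiting rule has value $\nu^*$. Thus, $Q^*$ is non-empty, and \eqref{eq:cap} forces $q(0)=0$ and $q(1)=1$ for every $q\in Q^*$. This gives $0\in\underline\Pi$ and $1\in\overline\Pi$. Both sets are intervals because allocation rules are monotone, and they are disjoint because $Q^*$ is non-empty.
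\end{proof}

\end{document}
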